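\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sAut}{sAut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
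\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{Four-manifolds with stably isomorphic $2$-types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{4-manifolds, $\CP$-stable classification, Postnikov 2-type, Swan module}

\begin{document}

\begin{abstract}
For every finitely presented fundamental group, we determine which closed $4$-manifolds have stably isomorphic Postnikov $2$-types. Up to automorphisms of the group, their fundamental classes in group homology differ by the action of an explicit finite abelian group. This extends work of Kasprowski, Powell and Teichner on the classification up to connected sum with complex projective planes. We deduce that the stable $2$-type is a complete invariant for all finite $p$-groups if and only if $p\leq 3$, which answers their question on finite groups in the negative. We also find the optimal form of their hypothesis on the exponent of $H_4$, and we correct their statement for torsion-free groups.
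\end{abstract}

\maketitle

\section{Introduction}

We measure, for every fundamental group, the exact difference between two classifications of $4$-manifolds: by the stable $2$-type, and up to connected sum with complex projective planes.

Manifolds will be closed, connected and smooth. Two $4$-manifolds are \emph{$\CP$-stably diffeomorphic} if they become diffeomorphic after each is summed with some number of copies of $\CP$ and $\bCP$. Kreck showed that, for a given fundamental group $\pi$ and orientation character $w$, this relation is governed by the image $c_*[M]\in H_4(\pi;\Z^w)$ of the fundamental class. Kasprowski, Powell and Teichner~\cite{KPT} compared this class with the \emph{$2$-type} $(\pi,w,\pi_2(M),k(M))$. Let us say that \emph{the $2$-type suffices for $(\pi,w)$} if any two $4$-manifolds with this fundamental group and orientation character, and with stably isomorphic $2$-types, are $\CP$-stably diffeomorphic. Their Theorem~A states that it suffices if $\pi$ is torsion-free, or has one end, or is finite with $H_4(\pi;\Z^w)$ annihilated by $4$ or $6$. They showed that it does not suffice for $\Z\times\Z/5$, and they asked whether it suffices for all finite groups.

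Our main result has no hypothesis on $\pi$. It involves a finite abelian group $U(\pi)$, defined explicitly in Section~\ref{sec:definitions}, which acts on $H_4(\pi;\Z^w)$. We write $\Aut(\pi,w)$ for the group of automorphisms of $\pi$ that preserve $w$.

\begin{theoremalph}\label{thm:A}
Two $4$-manifolds $M_1$ and $M_2$ with fundamental group $\pi$ and orientation character $w$ have stably isomorphic $2$-types if and only if
\[
c_*[M_1]=r\cdot\theta_*c_*[M_2]\quad\text{for some $r\in U(\pi)$ and $\theta\in\Aut(\pi,w)$.}
\]
The $\CP$-stable diffeomorphism classes that share the stable $2$-type of a $4$-manifold $M$ are in bijection with the image of the orbit $U(\pi)\cdot c_*[M]$ in $H_4(\pi;\Z^w)/\pm\Aut(\pi,w)$. In particular there are finitely many, at most $|U(\pi)/\pm1|$.
\end{theoremalph}

Thus the $2$-type suffices exactly when $U(\pi)$ preserves every orbit of $\pm\Aut(\pi,w)$. Theorems~\ref{thm:B} and~\ref{thm:C} below work this out for finite and for torsion-free groups.

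\subsection{Definitions and the group \texorpdfstring{$U(\pi)$}{U}}\label{sec:definitions}

A \emph{$1$-type} is a finitely presented group $\pi$ with a homomorphism $w\colon\pi\to\{\pm1\}$. Put $\La:=\Z\pi$. A $4$-manifold \emph{over $(\pi,w)$} comes with a twisted fundamental class and with a map $c\colon M\to B\pi$ that is an isomorphism on $\pi_1$ and satisfies $c^*w=w_1(M)$.

\begin{theorem}[Kreck \cite{Kreck}; see {\cite[Theorem~1.2 and Section~2]{KPT}}]\label{thm:Kreck}
Sending $M$ to $c_*[M]$ gives a bijection from the set of $\CP$-stable diffeomorphism classes with $1$-type $(\pi,w)$ to $H_4(\pi;\Z^w)/\pm\Aut(\pi,w)$.
\end{theorem}

The $2$-types of $M_1$ and $M_2$ are \emph{stably isomorphic over $\pi$} if some $\La$-isomorphism $\pi_2(M_1)\oplus\La^m\to\pi_2(M_2)\oplus\La^n$ carries $(k(M_1),0)$ to $(k(M_2),0)$. They are \emph{stably isomorphic} if this holds after changing the map $M_2\to B\pi$ by an element of $\Aut(\pi,w)$. This agrees with \cite[Definition~1.4]{KPT}.

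The definition of $U(\pi)$ has two classical ingredients. First let $G$ be a finite group with augmentation ideal $I_G$, and let $m\neq0$ be prime to $|G|$. The \emph{Swan module} $(m,I_G):=\ker(\Z G\to\Z/m)$ is projective, and its class defines a homomorphism
\[
S_G\colon(\Z/|G|)^\times\ra\wt K_0(\Z G)
\]
that commutes with restriction to subgroups; see \cite[\S6]{SwanPer} and \cite[\S53]{CR}. (The other common convention, which uses the norm element in place of $I_G$, changes $S_G$ by a sign.)

Second, by Dunwoody's accessibility theorem \cite{Dunwoody}, \cite[Theorem~VI.6.3]{DD}, the group $\pi$ is the fundamental group of a finite graph of groups in which each edge group $G_e$ is finite and each vertex group $G_v$ is finitely generated with at most one end. Fix such a decomposition, and orient each edge $e$ from $o(e)$ to $t(e)$. Put $n_G:=|G|$ if $G$ is finite and $n_G:=0$ otherwise.

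\begin{definition}\label{def:U}
Define a commutative ring
\[
R(\pi):=\Big\{(r_v)\in\prod_v\Z/n_{G_v}\ \Big|\ r_{o(e)}\equiv r_{t(e)}\bmod |G_e|\text{ for every edge }e\Big\}.
\]
For $r\in R(\pi)$ let $r_e\in\Z/|G_e|$ be the common residue of $r_{o(e)}$ and $r_{t(e)}$. Then $U(\pi)$ is the kernel of the homomorphism $S\colon R(\pi)^\times\to\wt K_0(\La)$ given by
\[
S(r):=\sum_{G_v\text{ finite}}\Ind_{G_v}^\pi S_{G_v}(r_v)-\sum_e\Ind_{G_e}^\pi S_{G_e}(r_e).
\]
\end{definition}

The group $R(\pi)^\times$ is finite, since a unit has $r_v=\pm1$ whenever $G_v$ is infinite. In Section~\ref{sec:computing} we make $H_4(\pi;\Z^w)$ into an $R(\pi)$-module by the explicit formula~\eqref{eq:u}. In the Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
\bigoplus_vH_4(G_v;\Z^w)\ra H_4(\pi;\Z^w)\ra\bigoplus_eH_3(G_e;\Z^w)
\end{equation}
the action of $r$ is compatible with multiplication by $r_v$ on the left and by $r_e$ on the right. We will also see that $R(\pi)$, $U(\pi)$ and the action do not depend on the decomposition.

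\begin{example}
If $\pi$ has one end, then $R(\pi)=\Z$ and $U(\pi)=\{\pm1\}$, so we recover the one-ended case of \cite[Theorem~A]{KPT}. More generally $U(\pi)=\{\pm1\}$, and so the $2$-type suffices, whenever all vertex groups are infinite and all edge groups have order at least three.

If $\pi=G\rtimes\Z$ with $G$ finite, then the two terms of $S$ cancel and $U(\pi)=(\Z/|G|)^\times$. This explains the products of lens spaces with a circle in \cite[Example~1.6]{KPT}.
\end{example}

\subsection{Finite groups}

For finite $\pi$ we have $U(\pi)=\ker S_\pi$, acting by multiplication. Given $n\geq1$, let $n_0$ be the product of $\gcd(n,4)$ and the distinct odd primes dividing $n$.

\begin{theoremalph}\label{thm:B}
Let $n\geq 1$.
\begin{enumerate}[(i)]
\item\label{B:bound} If $\pi$ is finite and $n\cdot c_*[M]=0$, then the number of $\CP$-stable diffeomorphism classes with the stable $2$-type of $M$ is at most $|(\Z/n_0)^\times/\pm1|$.
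\item\label{B:p} For every odd prime $p$ there is an orientable $4$-manifold with fundamental group $(\Z/p)^4$ for which this number is exactly $(p-1)/2$.
\item\label{B:optimal} The $2$-type suffices for all $(\pi,w)$ with $\pi$ finite and $H_4(\pi;\Z^w)$ annihilated by $n$ if and only if $n$ is divisible neither by $12$ nor by any prime $p\geq5$.
\end{enumerate}
\end{theoremalph}

So the numbers $4$ and $6$ of \cite{KPT} can be replaced by $2^a$ and $2\cdot3^b$ for all $a$ and $b$, and this is best possible. In particular the $2$-type suffices for all finite $2$-groups, with any orientation character, and for all finite $3$-groups. Part~\eqref{B:p} answers \cite[Question~1.7]{KPT} in the negative, and by~\eqref{B:bound} it realises the largest possible failure among finite $p$-groups.

Kasprowski and Teichner \cite[Theorem~1.1]{KT} proved that for finite groups one obtains a complete invariant by adding the equivariant intersection form to the $2$-type. They asked whether the form is ever needed \cite[Question~1.3]{KT}. By Theorem~\ref{thm:B} it is.

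\subsection{Torsion-free groups}

By the theorems of Grushko and Stallings, a finitely presented torsion-free group is a free product $\pi=G_0*G_1*\dots*G_m$, where $G_0$ is free and $G_1,\dots,G_m$ have one end. Call a group $G$ \emph{chiral} if there is a class $\alpha\in H_4(G;\Z)$ that no automorphism of $G$ sends to $-\alpha$.

\begin{theoremalph}\label{thm:C}
For $\pi$ as above, $U(\pi)=\{\pm1\}^m$ acts by changing the signs of the summands of $H_4(\pi;\Z^w)=\bigoplus_{i=1}^mH_4(G_i;\Z^w)$. The $2$-type suffices for $(\pi,w)$ if and only if $w$ is nontrivial or at most one of $G_1,\dots,G_m$ is chiral.
\end{theoremalph}

The torsion-free case of \cite[Theorem~A]{KPT} is stated without this condition, and the following example shows that it needs to be corrected. The induction over free factors in \cite[Section~7]{KPT} recovers each summand of $c_*[M]$ only up to its own sign.

\begin{example}\label{ex:sum}
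Let $X$ be an oriented aspherical $4$-manifold of nonzero signature, for instance a surface bundle from \cite{Atiyah}. Then $X\#X$ and $X\#-X$ have the same torsion-free fundamental group $\pi$. Both have $\pi_2=0$, because attaching a $4$-cell to either gives the aspherical space $X\vee X$ up to homotopy. So their $2$-types are isomorphic. However, the form $(x,y)\mapsto\langle x\cup y,c_*[M]\rangle$ on $H^2(\pi;\mathbb R)$ has nonzero signature for the first manifold and signature zero for the second. Hence they are not $\CP$-stably diffeomorphic. Hillman \cite[\S5]{Hillman} used a pair of the same shape to show that the quadratic $2$-type need not determine the homotopy type.
\end{example}

\subsection{The augmentation ideal and the proof of Theorem~\ref{thm:A}}

The proof has two steps. The first, Theorem~\ref{thm:detect}, says that the stable $2$-type records exactly the orbit of $c_*[M]$ under the stable automorphisms of the augmentation ideal $I\subseteq\La$. This is a transposed form of the reduction in \cite[Sections~5--7]{KPT}, where $c_*[M]$ is viewed as an extension class and is detected up to stable automorphisms of $\coker d_3$. We give a direct proof, using the transpose of Auslander and Bridger~\cite{AB}.

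In \cite{KPT} the action of the stable automorphisms is computed when $\pi$ has one end. Our second step computes it for all groups. We show that $R(\pi)$ is the ring of endomorphisms of $I$ modulo those that factor through a free module, and that $U(\pi)$ consists of the elements that come from stable automorphisms.

\subsection{Additional remarks}

\subsubsection*{Topological manifolds}
Connected sum with a simply connected topological $4$-manifold changes neither $c_*[M]$ nor the stable $2$-type. So the argument of \cite[Section~1.5]{KPT} transfers our results to $\CP$-stable homeomorphism of topological $4$-manifolds with a fixed Kirby--Siebenmann invariant.

\subsubsection*{Related ideas in the literature}
For finite $\pi$, the group $\Z/|\pi|$ appears in Hambleton and Kreck's description of the Poincar\'e complexes with a given $2$-type \cite[Theorem~1.1]{HK}. The use of projective classes to decide which multiples of a $k$-invariant are realised goes back to Swan~\cite{SwanPer} and Dyer~\cite{Dyer}. Maps to $I$ modulo projectives are central to Turaev's work on $3$-dimensional Poincar\'e complexes~\cite{Turaev}. Mazza and Symonds~\cite{MS} glue stable isomorphisms along graphs of groups in their study of invertible modules.

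\subsubsection*{Organisation of the paper}
Section~\ref{sec:conventions} fixes conventions. Sections~\ref{sec:detect} and~\ref{sec:computing} carry out the two steps above, and Section~\ref{sec:proofs} deduces Theorems~\ref{thm:A} and~\ref{thm:C}. Section~\ref{sec:finite} proves the upper bound for finite groups. Section~\ref{sec:examples} gives the examples that complete the proof of Theorem~\ref{thm:B}.

\section{Conventions}\label{sec:conventions}

Let $\eps\colon\La\to\Z$ be the augmentation, with kernel $I$. Modules are left modules unless stated otherwise. The dual $A^*=\Hom_\La(A,\La)$ is a right module, and $\ol A$ denotes $A$ with the right action $a\cdot g=w(g)g^{-1}a$. Then
\begin{equation}\label{eq:H4}
H_4(\pi;\Z^w)=\Tor_4^\La(\ol\Z,\Z)\cong\Tor_3^\La(\ol I,\Z).
\end{equation}
For a finite group $G$ we write $N_G:=\sum_{g\in G}g$.

For homomorphisms $f,f'\colon A\to B$ of finitely generated modules, write $f\sim f'$ if $f-f'$ factors through a finitely generated free module. Let $\sHom(A,B)$ be the group of equivalence classes, and let $\sEnd(A):=\sHom(A,A)$. The ring $\sEnd(I)$ acts on $H_4(\pi;\Z^w)$ by~\eqref{eq:H4}.

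A \emph{stable isomorphism} from $A$ to $B$ is an isomorphism $A\oplus\La^m\to B\oplus\La^n$. We call its component $A\to B$ its \emph{corner}. A corner is invertible modulo $\sim$. Let
\[
\sAut(A)\subseteq\sEnd(A)^\times
\]
be the set of classes of corners of stable isomorphisms from $A$ to itself. It is closed under change of sign. Adding a finitely generated free summand to $A$ changes neither $\sEnd(A)$ nor $\sAut(A)$.

\section{Detecting the fundamental class}\label{sec:detect}

In this section we prove Theorem~\ref{thm:detect}. We begin with versions of the lemmas of Schanuel and Fitting, which hold equally for right modules.

\begin{lemma}\label{lem:schanuel}
Let $p,p'\colon A\to Z$ be surjections with $p\sim p'$. Then the maps $(p,0),(p',0)\colon A\oplus\La^n\to Z$ differ by an automorphism of $A\oplus\La^n$, for some $n$.
\end{lemma}

\begin{proof}
Write $p'=p+\beta\gamma$ with $\gamma\colon A\to\La^n$ and $\beta\colon\La^n\to Z$. Choose $\lambda,\lambda'\colon\La^n\to A$ with $p\lambda=\beta=p'\lambda'$. Then
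\[
(p,0)\bsm1&\lambda\\0&1\esm\bsm1&0\\ \gamma&1\esm\bsm1&-\lambda'\\0&1\esm=(p',0).\qedhere
\]
\end{proof}

In particular, let $p\colon A\to Z$ and $p'\colon B\to Z$ be surjections from finitely generated free modules. Applying the lemma to $(p,0)$ and $(0,p')$ on $A\oplus B$ gives a stable isomorphism $\Psi$ from $A$ to $B$ with $(p',0)\Psi=(p,0)$.

\begin{lemma}\label{lem:transpose}
Let $a\colon A_1\to A_0$ and $b\colon B_1\to B_0$ be maps of finitely generated free modules, and let $\varphi\colon\coker a\to\coker b$ be the corner of a stable isomorphism. Then $\varphi$ is induced by a chain map $(f_1,f_0)\colon a\to b$ for which the map $\coker b^*\to\coker a^*$ induced by $f_1^*$ is also the corner of a stable isomorphism.
\end{lemma}

\begin{proof}
Let $\Phi$ be a stable isomorphism with corner $\varphi$. We enlarge the complexes $a$ and $b$ three times. First add summands of the form $0\to\La^n$, so that $\Phi$ becomes an isomorphism between the cokernels. By the observation above, after adding summands $\La^n\xrightarrow{1}\La^n$ it lifts to an isomorphism in degree zero. This restricts to an isomorphism between the images of the two differentials. By the same observation, after adding summands $\La^n\to0$ the restriction lifts to an isomorphism in degree one.

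We now have a chain isomorphism $a\oplus a'\to b\oplus b'$ inducing $\Phi$, where $a'$ and $b'$ are sums of complexes of the three types. Its component $(f_1,f_0)\colon a\to b$ induces $\varphi$. The dual chain isomorphism induces an isomorphism
\[
\coker b^*\oplus\coker (b')^*\ra\coker a^*\oplus\coker (a')^*.
\]
The second summands are free, and the corner is induced by $f_1^*$.
\end{proof}

Now let $M_1$ and $M_2$ be $4$-manifolds over $(\pi,w)$. Choose handle decompositions with one $0$-handle and one $4$-handle. By adding cancelling pairs of $1$- and $2$-handles and sliding $1$-handles, we arrange that the $1$-handles of $M_1$ and of $M_2$ represent the same generating tuple of $\pi$. The two $\La$-chain complexes then have the same differential $d_1\colon C_1\to C_0=\La$. Put $Z:=\ker d_1$.

Let $M$ be either manifold, with chain complex $(C_*,d_*)$, and put $Q:=\coker d_3$. The differential $d_2$ induces the map $p$ in an extension
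\begin{equation}\label{eq:k}
0\ra\pi_2(M)\ra Q\xrightarrow{\ p\ }Z\ra0,
\end{equation}
whose class in $\Ext^1_\La(Z,\pi_2(M))\cong H^3(\pi;\pi_2(M))$ is $k(M)$ \cite{MW}. We write $Q_i$ and $p_i$ when $M=M_i$.

\begin{lemma}\label{lem:2type}
The $2$-types of $M_1$ and $M_2$ are stably isomorphic over $\pi$ if and only if $p_2\varphi\sim p_1$ for the corner $\varphi\colon Q_1\to Q_2$ of some stable isomorphism.
\end{lemma}

\begin{proof}
The class $(k(M),0)$ is represented by the extension with quotient map $(p,0)\colon Q\oplus\La^m\to Z$. So the $2$-types are stably isomorphic over $\pi$ if and only if there is a stable isomorphism $\Phi$ from $Q_1$ to $Q_2$ with $(p_2,0)\Phi=(p_1,0)$. The corner of such a $\Phi$ satisfies $p_2\varphi=p_1$. Conversely, if $\Phi$ has corner $\varphi$ and $p_2\varphi\sim p_1$, then $(p_2,0)\Phi\sim(p_1,0)$. By Lemma~\ref{lem:schanuel} we obtain equality after stabilising $\Phi$ and composing it with an automorphism.
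\end{proof}

The complex of right modules $C^{4-*}$, where $C^j:=C_j^*$, is obtained from the chain complex of the dual handle decomposition of $M$ by the operation $A\mapsto\ol A$. Hence we have an exact sequence
\[
C^2\xrightarrow{\ d_3^*\ }C^3\xrightarrow{\ d_4^*\ }C^4=\ol\La\xrightarrow{\ \eps\ }\ol\Z\ra0,
\]
which identifies $\coker d_3^*$ with $\ol I$. Extend it to a free resolution $D_*$ of $\ol\Z$, so that $D_i=C^{4-i}$ for $i\leq2$. The image of $D_3\to D_2$ is $\ker d_3^*=Q^*$.

Since $C^j\otimes_\La Z=\Hom_\La(C_j,Z)$, the $2$-cycles of $D_*\otimes_\La Z$ are the homomorphisms $Q\to Z$. The $2$-boundaries form the image of $Q^*\otimes_\La Z$, so they are the homomorphisms that factor through a finitely generated free module. Shifting dimensions, we obtain an isomorphism
\[
\eta\colon\sHom(Q,Z)=\Tor_2^\La(\ol\Z,Z)=\Tor_1^\La(\ol I,Z)\cong\Tor_3^\La(\ol I,\Z)\cong H_4(\pi;\Z^w).
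\]
Write $\eta_i$ when $M=M_i$. Part~\eqref{eta:class} of the next lemma is the analogue of \cite[Proposition~1.10]{KPT} and is proved in the same way.

\begin{lemma}\label{lem:eta}
The isomorphisms $\eta$ have the following properties.
\begin{enumerate}[(i)]
\item\label{eta:class} $\eta(p)=\pm c_*[M]$.
\item\label{eta:natural} Let $(f_3,f_2)$ be a chain map from $d_3^{M_1}$ to $d_3^{M_2}$. Let $\varphi\colon Q_1\to Q_2$ be induced by $f_2$, and let $u\colon I\to I$ be induced by $f_3^*$. Then $\eta_1(h\varphi)=u\cdot\eta_2(h)$ for all $h\colon Q_2\to Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity in degrees at most two extends to a chain map $C^{4-*}\to D_*$. For each module $A$ this induces maps $\kappa\colon H^{4-i}(M;A)\to\Tor_i^\La(\ol\Z,A)$, which commute with connecting homomorphisms. In terms of the dual handle decomposition, $\kappa\colon H^0(M;\Z)\to H_4(\pi;\Z^w)$ is the map $c_*$ on $H_4(M;\Z^w)$. So it sends the generator $[\eps]$ to $\pm c_*[M]$. The connecting homomorphisms of
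\[
0\to I\to C_0\to\Z\to0\quad\text{and}\quad0\to Z\to C_1\to I\to0
\]
send $[\eps]$ to $[d_1]\in H^1(M;I)$ and then to $[d_2]\in H^2(M;Z)$. As $\kappa[d_2]$ is the class of the $2$-cycle $p$, this proves~\eqref{eta:class}.

For~\eqref{eta:natural}, note that $D_{*+1}$ is a free resolution of $\ol I$ for each of the two manifolds, and that $f_3^*$ and $f_2^*$ form the start of a lift of $u$ to these resolutions. Hence $u$ acts on $\Tor_1^\La(\ol I,Z)$ by $f_2^*\otimes1$, which is precomposition with $f_2$.
\end{proof}

\begin{theorem}\label{thm:detect}
The $2$-types of $M_1$ and $M_2$ are stably isomorphic over $\pi$ if and only if $c_*[M_1]=u\cdot c_*[M_2]$ for some $u\in\sAut(I)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:eta}~\eqref{eta:class}, and since $\sAut(I)$ is closed under change of sign, the second condition says that $\eta_1(p_1)=u\cdot\eta_2(p_2)$ for some $u\in\sAut(I)$.

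Suppose that $\varphi$ is a corner with $p_2\varphi\sim p_1$, as in Lemma~\ref{lem:2type}. By Lemma~\ref{lem:transpose}, it is induced by a chain map $(f_3,f_2)$ whose dual induces a corner $u\colon I\to I$. Lemma~\ref{lem:eta}~\eqref{eta:natural} gives $\eta_1(p_1)=\eta_1(p_2\varphi)=u\cdot\eta_2(p_2)$.

Conversely, let $u$ be a corner with $\eta_1(p_1)=u\cdot\eta_2(p_2)$. View $u$ as a map $\coker(d_3^{M_2})^*\to\coker(d_3^{M_1})^*$ and apply Lemma~\ref{lem:transpose} for right modules. After dualising we obtain a chain map $(f_3,f_2)$ that induces a corner $\varphi\colon Q_1\to Q_2$ and whose dual induces $u$. Then $\eta_1(p_2\varphi)=u\cdot\eta_2(p_2)=\eta_1(p_1)$. Thus $p_2\varphi\sim p_1$, and Lemma~\ref{lem:2type} applies.
\end{proof}

\section{Computing the stable automorphisms of the augmentation ideal}\label{sec:computing}

We now identify $\sEnd(I)$ with $R(\pi)$ and $\sAut(I)$ with $U(\pi)$. No manifolds appear in this section.

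Let $T$ be the Bass--Serre tree of the chosen graph of groups. Lift each vertex $v$ to a vertex $\wt v$ of $T$, and lift each edge $e$ to an edge $\wt e$ that starts at $\wt{o(e)}$. Then $\wt e$ ends at $g_e\wt{t(e)}$ for some $g_e\in\pi$. Identify $G_v$ and $G_e$ with the stabilisers of these lifts, so that $G_e\leq G_{o(e)}$ and $g_e^{-1}G_eg_e\leq G_{t(e)}$. The augmented chain complex of $T$ is an exact sequence
\[
0\ra T_1=\bigoplus_e\Z[\pi/G_e]\xrightarrow{\ \partial\ }T_0=\bigoplus_v\Z[\pi/G_v]\ra\Z\ra0.
\]

Let $F$ be the free module with one basis element $b_v$ for each vertex $v$. Map it onto $T_0$ by $b_v\mapsto\wt v$, and let $J$ be the kernel of the composite $\eps\colon F\to\Z$. For any vertex $v_0$ we have
\[
J=Ib_{v_0}\oplus\bigoplus_{v\neq v_0}\La(b_v-b_{v_0}).
\]
So we may use $J$ in place of $I$ when computing $\sEnd(I)$, $\sAut(I)$ and the action on $H_4(\pi;\Z^w)$. The advantage of $J$ is that $F\to T_0$ restricts to a surjection $J\to\partial T_1$, which gives an exact sequence
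\begin{equation}\label{eq:J}
0\ra J_0:=\bigoplus_v\La I_{G_v}b_v\ra J\xrightarrow{\ \rho\ }T_1\ra0.
\end{equation}

Let $G\leq\pi$ be finitely generated with at most one end. Then $H^1(G;\Z G)=0$ \cite[Chapter~13]{Geoghegan}. Since $H^1(G;-)$ commutes with direct sums, it vanishes on all free $\La$-modules. As $\eps(F^G)=n_G\Z$, the sequence $0\to J\to F\to\Z\to0$ yields
\[
H^1(G;J)\cong\Z/n_G,
\]
where for $x\in F$ the cocycle $g\mapsto(g-1)x$ corresponds to $\eps(x)$. An endomorphism $u$ of $J$ acts on this cyclic group by a scalar $\deg_G(u)$, and this defines a ring homomorphism $\deg_G\colon\sEnd(J)\to\Z/n_G$.

Explicitly, given $b\in F$ with $\eps(b)=1$, there is an $x\in F$ such that $u((g-1)b)=(g-1)x$ for all $g\in G$, and then $\deg_G(u)=\eps(x)$. The same pair $(b,x)$ serves for every finite subgroup of $G$, and $(hb,hx)$ serves for $hGh^{-1}$. Hence the degrees of $u$ at $G_{o(e)}$ and at $G_{t(e)}$ both reduce to $\deg_{G_e}(u)$. We obtain a ring homomorphism
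\[
\deg\colon\sEnd(J)\ra R(\pi),\qquad u\mapsto(\deg_{G_v}(u))_v.
\]

\begin{prop}\label{prop:ring}
The homomorphism $\deg$ is an isomorphism.
\end{prop}

\begin{proof}
Suppose that $\deg u=0$. Then for each $v$ there is an $x_v\in J$ with $u((g-1)b_v)=(g-1)x_v$ for all $g\in G_v$. Subtract from $u$ the restriction to $J$ of the map $F\to J$, $b_v\mapsto x_v$. This does not change the class of $u$, and afterwards $u$ vanishes on $J_0$. So $u$ factors through $T_1$.

It remains to see that every homomorphism $\Z[\pi/G_e]\to J$ factors through $\La$. The image of the generator lies in $F^{G_e}$, so it equals $N_{G_e}x$ for some $x\in F$. Since $|G_e|\eps(x)=0$, we have $x\in J$. The homomorphism is therefore the composite $\Z[\pi/G_e]\to\La\to J$ of the maps that send the generators to $N_{G_e}$ and to $x$ respectively. Thus $u\sim0$, and $\deg$ is injective.

For surjectivity let $r\in R(\pi)$, and choose integers $m_v$ representing the $r_v$. Define homomorphisms $\mu\colon F\to F$, $\nu\colon T_1\to T_1$ and $h\colon T_1\to F$ by
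\[
\mu(b_v)=m_vb_v,\qquad\nu(\wt e)=m_{o(e)}\wt e,\qquad h(\wt e)=\frac{m_{t(e)}-m_{o(e)}}{|G_e|}\,N_{G_e}\,g_e\,b_{t(e)}.
\]
The fraction is an integer by the definition of $R(\pi)$. Put
\begin{equation}\label{eq:u}
u_r:=\mu|_J-h\rho\colon J\ra F.
\end{equation}
The map induced by $\mu$ on $T_0$ sends $\partial\wt e$ to $m_{t(e)}g_e\wt{t(e)}-m_{o(e)}\wt{o(e)}$. Since $G_e$ fixes $g_e\wt{t(e)}$, the image of $h(\wt e)$ in $T_0$ is $(m_{t(e)}-m_{o(e)})g_e\wt{t(e)}$. The difference is $\partial\nu(\wt e)$. So for $j\in J$ the image of $u_r(j)$ in $T_0$ is $\partial\nu\rho(j)$. It follows that $u_r(J)\subseteq J$, and that
\begin{equation}\label{eq:ladder}
u_r|_{J_0}=\mu|_{J_0}\qquad\text{and}\qquad\rho u_r=\nu\rho.
\end{equation}
The first identity gives $u_r((g-1)b_v)=(g-1)m_vb_v$ for $g\in G_v$. Hence $\deg u_r=r$.
\end{proof}

We let $r\in R(\pi)$ act on $H_4(\pi;\Z^w)\cong\Tor_3^\La(\ol J,\Z)$ by $u_r$. By Shapiro's lemma, the long exact Tor sequence of~\eqref{eq:J} contains~\eqref{eq:MV}. So~\eqref{eq:ladder} gives the compatibility stated in the introduction.

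\begin{prop}\label{prop:swan}
The isomorphism $\deg$ carries $\sAut(J)$ onto $U(\pi)$.
\end{prop}

\begin{proof}
Both sets consist of units. So let $r\in R(\pi)^\times$, and construct $u:=u_r$ with all $m_v$ nonzero. Then $m_v=\pm1$ if $G_v$ is infinite, and $m_v$ is prime to $|G_v|$ otherwise.

If a module $B$ has a resolution $0\to P_1\to P_0\to B\to0$ by finitely generated projectives, write $[B]:=[P_0]-[P_1]\in\wt K_0$. This class is well defined. Such modules are closed under extensions and induction, and $[B]$ is additive and commutes with induction. For $G$ finite and $m$ prime to $|G|$, we have $\Z/m=\Z G/(m,I_G)$ and $I_G/mI_G\cong(m,I_G)/m\Z G$. Therefore
\[
[\Z/m]=-S_G(m)\qquad\text{and}\qquad[I_G/mI_G]=S_G(m).
\]
By~\eqref{eq:ladder} and the snake lemma, $u$ is injective and there is an exact sequence
\[
0\ra\bigoplus_{G_v\text{ finite}}\Ind_{G_v}^\pi(I_{G_v}/m_vI_{G_v})\ra\coker u\ra\bigoplus_e\Ind_{G_e}^\pi(\Z/m_{o(e)})\ra0.
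\]
Thus $[\coker u]=S(r)$.

Choose a surjection $q\colon\La^n\to J$, and let $K$ be the kernel of $(u,q)\colon J\oplus\La^n\to J$. As $u$ is injective, $K$ is isomorphic to the kernel of $\La^n\to\coker u$. By Schanuel's lemma $K$ is finitely generated projective, with class $-S(r)$. So we must show that the class of $u$ lies in $\sAut(J)$ if and only if $K$ is stably free.

Since $u$ is a unit in $\sEnd(J)$, there are maps $u'$ and $\gamma$ with $uu'+q\gamma=1$. Hence $(u,q)$ splits, and it is the first component of an isomorphism $J\oplus\La^n\to J\oplus K$. If $K$ is stably free, then adding a free module gives a stable isomorphism with corner $u$.

Conversely, suppose that $u\sim u''$, where $u''$ is the corner of an isomorphism $J\oplus\La^a\to J\oplus\La^b$. The first component $(u'',x)\colon J\oplus\La^a\to J$ is surjective with kernel isomorphic to $\La^b$. The surjections $(u,q,0)$ and $(u'',0,x)$ from $J\oplus\La^n\oplus\La^a$ to $J$ are equivalent under $\sim$. By Lemma~\ref{lem:schanuel}, their kernels $K\oplus\La^a$ and $\La^{b+n}$ are stably isomorphic. So $K$ is stably free.
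\end{proof}

Since $\sEnd(I)$, $\sAut(I)$ and their action are defined without reference to a graph of groups, the choice of decomposition in Definition~\ref{def:U} does not matter.

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:C}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:detect} and Propositions~\ref{prop:ring} and~\ref{prop:swan}, the $2$-types of $M_1$ and $M_2$ are stably isomorphic over $\pi$ if and only if $c_*[M_1]\in U(\pi)\cdot c_*[M_2]$. Changing the map $M_2\to B\pi$ by $\theta\in\Aut(\pi,w)$ replaces $c_*[M_2]$ by $\theta_*c_*[M_2]$. This proves the first assertion.

It also shows that a manifold $N$ has the stable $2$-type of $M$ if and only if $c_*[N]\in U(\pi)\cdot c_*[M]$ for some choice of $c\colon N\to B\pi$. The remaining assertions now follow from Theorem~\ref{thm:Kreck}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
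Take the graph of groups with a central vertex carrying the trivial group, one loop at this vertex for each basis element of $G_0$, and for each $i\geq1$ an edge to a vertex carrying $G_i$. All edge groups are trivial. Hence $R(\pi)=\Z^m$ and $S=0$, so $U(\pi)=\{\pm1\}^m$. The first map in~\eqref{eq:MV} is an isomorphism, so the action is as stated.

Suppose that $w$ is nontrivial. Choose $g$ in one of the free factors with $w(g)=-1$. For each $i\geq1$ there is an element of $\Aut(\pi,w)$ that conjugates $G_i$ by $g$ and is the identity on the other factors. Conjugation by $g$ acts on $H_4(\pi;\Z^w)$ as $w(g)$ \cite[Proposition~III.8.1]{Brown}. So this automorphism changes the sign of the $i$th summand and fixes the others. Hence the $2$-type suffices.

Now let $w$ be trivial. If $G_i$ is not chiral, then the sign of the $i$th component of any given class can be changed by an automorphism of $G_i$. If at most one factor is chiral, then the sign of that component can be changed by using the global sign as well. Again the $2$-type suffices.

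Finally, suppose that $G_1$ and $G_2$ are chiral, as witnessed by classes $\alpha_1$ and $\alpha_2$. If $G_1\cong G_2$, choose $\alpha_2$ to be the image of $\alpha_1$ under an isomorphism. Then for $i,j\in\{1,2\}$ no isomorphism $G_i\to G_j$ sends $\alpha_i$ to $-\alpha_j$. The classes $\alpha_1+\alpha_2$ and $\alpha_1-\alpha_2$ lie in the same $U(\pi)$-orbit. Suppose that $\theta_*(\alpha_1+\alpha_2)=\pm(\alpha_1-\alpha_2)$ for some $\theta\in\Aut(\pi)$. By the Kurosh subgroup theorem there is a permutation $\sigma$ of $\{1,\dots,m\}$ such that $\theta$ maps $G_i$ onto a conjugate of $G_{\sigma(i)}$. Conjugation acts trivially on $H_4(\pi;\Z)$, and $\alpha_1$ and $\alpha_2$ are nonzero, so $\sigma$ preserves $\{1,2\}$. We obtain an isomorphism $G_i\to G_j$ with $\alpha_i\mapsto-\alpha_j$ for some $i,j\in\{1,2\}$, which is a contradiction. So the $2$-type does not suffice.
\end{proof}

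\section{Finite fundamental groups}\label{sec:finite}

To bound the action of $U(\pi)$ we use the computation of the Swan subgroup of a $p$-group.

\begin{theorem}[Taylor \cite{Taylor}; see also {\cite[\S54]{CR}}]\label{thm:Taylor}
Let $P$ be a non-cyclic finite $p$-group. If $p$ is odd, then the image of $S_P$ has order $|P|/p$. If $p=2$ and $P$ is not dihedral, semidihedral or generalised quaternion, then it has order $|P|/4$.
\end{theorem}

Thus $\ker S_P=\{r\mid r^{p-1}=1\}$ in the first case, and $\ker S_P=\{\pm1\}$ in the second.

\begin{proof}[Proof of Theorem~\ref{thm:B}~\eqref{B:bound}]
Put $\alpha:=c_*[M]$. Replacing $n$ by a divisor does not increase the bound, so we may assume that $n$ is the order of $\alpha$. Then $n$ divides $|\pi|$. By Theorem~\ref{thm:A} it suffices to show that every $r\in U(\pi)$ with $r\equiv1\bmod n_0$ fixes $\alpha$.

Let $\alpha_p\neq0$ be a $p$-primary component of $\alpha$, and let $P$ be a Sylow $p$-subgroup of $\pi$. Then $\alpha_p$ lies in the image of $H_4(P;\Z^w)$, and so it is annihilated by $|P|$. By restriction, $S_P(r)=0$.

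Suppose that $p$ is odd. Then $w$ is trivial on $P$ and $H_4(P;\Z)\neq0$, so $P$ is not cyclic. Theorem~\ref{thm:Taylor} gives $r^{p-1}\equiv1\bmod|P|$. Since also $r\equiv1\bmod p$, we have $r\equiv1\bmod|P|$, and $r$ fixes $\alpha_p$.

Suppose that $p=2$. If $4\alpha_2=0$, then the order of $\alpha_2$ divides $n_0$ and we are done. Otherwise $4$ divides $n_0$. For a cyclic group $C$ the group $H_4(C;\Z^w)$ has order at most two. So if $P$ had a cyclic subgroup of index at most two, the transfer would show that $4H_4(P;\Z^w)=0$. Hence $P$ is not cyclic, dihedral, semidihedral or generalised quaternion, and Theorem~\ref{thm:Taylor} gives $r\equiv\pm1\bmod|P|$. The sign is positive because $r\equiv1\bmod4$. Thus $r$ fixes $\alpha_2$.
\end{proof}

\section{Examples demonstrating sharpness}\label{sec:examples}

Here we show that the bound just proved is attained when $n$ is an odd prime and when $n=12$. We do not claim that it is attained for every $n$. Throughout this section $w$ is trivial.

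\subsection{The 2-type does not suffice for all finite groups}

Let $p$ be an odd prime and let $\pi=(\Z/p)^4$. By the K\"unneth theorem, $p$ annihilates $H_4(\pi;\Z)$.

\begin{prop}\label{prop:elementary}
There is a class $\alpha\in H_4(\pi;\Z)$ whose multiples $r\alpha$, for $r\in\F_p^\times$, represent exactly $(p-1)/2$ elements of $H_4(\pi;\Z)/\pm\Aut(\pi)$.
\end{prop}

\begin{proof}
We first construct an invariant. Let $x_1,\dots,x_4$ be a basis of $H^1(\pi;\F_p)$ and let $\beta$ be the Bockstein. For $\alpha\in H_4(\pi;\Z)$ and $z\in H^1(\pi;\F_p)$ put
\[
\vol(\alpha):=\langle x_1x_2x_3x_4,\alpha\rangle\qquad\text{and}\qquad A_{ij}(z):=\langle x_ix_j\,\beta z,\alpha\rangle.
\]
The matrix $A(z)$ is alternating and depends linearly on $z$. So its Pfaffian
\[
A_{12}A_{34}-A_{13}A_{24}+A_{14}A_{23}
\]
is a quadratic form on $H^1(\pi;\F_p)$. Let $\Delta(\alpha)$ be the determinant of its Gram matrix in the basis $x_1,\dots,x_4$.

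A change of basis with determinant $d$ multiplies both $\vol(\alpha)$ and the quadratic form by $d$, and so it multiplies $\Delta(\alpha)$ by $d^4\cdot d^2$. Hence, when $\vol(\alpha)\neq0$, the element
\[
\delta(\alpha):=\Delta(\alpha)/\vol(\alpha)^6\in\F_p
\]
does not depend on the basis. It is therefore invariant under $\Aut(\pi)$. Moreover $\Delta(r\alpha)=r^8\Delta(\alpha)$, so $\delta(r\alpha)=r^2\delta(\alpha)$. It suffices to find $\alpha$ with $\vol(\alpha)\neq0$ and $\Delta(\alpha)\neq0$.

Let $e_i$, for $i\in\Z/4$, be the basis of $\pi$ dual to the $x_i$. Let $\tau$ be the class of the $4$-torus under the map $\Z^4\to\pi$ given by this basis. Then $\vol(\tau)=\pm1$, and $\tau$ contributes nothing to $A$ because $\beta$ vanishes on the torus.

Fix a $3$-dimensional lens space $L$ with fundamental group $\Z/p$. Let $\alpha_i$ be the class of $L\times S^1$ under the map that sends a fixed generator of $\pi_1(L)$ to $e_i$ and the generator of $\pi_1(S^1)$ to $e_{i+1}$. Only $x_i$ and $x_{i+1}$ pull back nontrivially, so $\vol(\alpha_i)=0$. For $z=\sum z_jx_j$, the class $\alpha_i$ contributes only the entries $A_{i,i+1}(z)=-A_{i+1,i}(z)=\ell z_i$. Here $\ell=\pm\langle x_i\,\beta x_i,[L]\rangle$ is nonzero and independent of $i$.

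For $\alpha:=\tau+\alpha_1+\alpha_2+\alpha_3+\alpha_4$ we therefore have $\vol(\alpha)=\pm1$, and the Pfaffian is the nondegenerate form $\ell^2(z_1z_3-z_2z_4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}~\eqref{B:p}]
By Theorem~\ref{thm:Taylor}, $U(\pi)$ is the subgroup of order $p-1$ in $(\Z/p^4)^\times$, which maps onto $\F_p^\times$. Use Theorem~\ref{thm:Kreck} to realise the class of Proposition~\ref{prop:elementary} by a manifold, and apply Theorem~\ref{thm:A}.
\end{proof}

\subsection{The primes 2 and 3 cannot be combined}

An element of $U(\pi)$ acts by a sign on the $2$-primary part of $H_4$ and by a sign on the $3$-primary part. We construct a group for which the two signs can differ, and for which no automorphism compensates for this. Let
\[
P:=\langle a,b\mid a^4=b^4=1,\ bab^{-1}=a^{-1}\rangle.
\]
This group has order $16$ and centre $\langle a^2,b^2\rangle$. Every non-central element has square $a^2$ or $b^2$. The quotient $P/\langle a^2b^2\rangle$ is the quaternion group $Q_8\leq SL_2(\F_3)$. Let $P$ act through this quotient on the first factor of $W:=\F_3^2\otimes\F_3^2$. Then $a^2$ and $b^2$ act on $W$ as $-1$. Let $P$ act on $C_5=\langle t\rangle$ by $ata^{-1}=t$ and $btb^{-1}=t^2$. Define
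\[
\pi:=(W\times C_5)\rtimes P,
\]
a group of order $6480=80\cdot81$. Put $r:=161$, so that $r\equiv1\bmod80$ and $r\equiv-1\bmod81$.

\begin{lemma}\label{lem:class12}
The group $H_4(\pi;\Z)$ is annihilated by $12$, and it contains a class $\alpha$ such that $\theta_*\alpha\neq\pm r\alpha$ for all $\theta\in\Aut(\pi)$.
\end{lemma}

\begin{proof}
We have $3H_4(W;\Z)=0$ and $H_4(C_5;\Z)=0$. Transfer to the cyclic subgroup $\langle a\rangle$ shows that $4H_4(P;\Z)=0$. These are the Sylow subgroups, so the first claim follows.

\emph{The prime $3$.} We claim that every element of $GL(W)$ that normalises $Q_8$ has determinant one. The group $GL_2(\F_3)$ normalises $Q_8$ and induces all of $\Aut(Q_8)\cong S_4$, and $Q_8$ spans $M_2(\F_3)$. So such an element has the form $g\otimes h$ with $g,h\in GL_2(\F_3)$, and its determinant is $\det(g)^2\det(h)^2=1$.

Every automorphism of $\pi$ preserves $W$ and acts on it by such an element. It therefore fixes the product of a basis of $H^1(W;\F_3)$. Restriction identifies $H^4(\pi;\F_3)$ with the $\pi$-invariants of $H^4(W;\F_3)$, so this product extends to a class $\xi_3\in H^4(\pi;\F_3)$ that is fixed by $\Aut(\pi)$. Let $\alpha_3\in H_4(\pi;\Z)$ be the class of the $4$-torus under a surjection $\Z^4\to W$. Then $\langle\xi_3,\theta_*\alpha_3\rangle$ is nonzero and independent of $\theta$.

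\emph{The prime $2$.} Let $y\in H^1(P;\Z/4)$ be given by $y(a^ib^j)=j$. Let $\Z^-$ denote $\Z$ with $a$ acting trivially and $b$ acting by $-1$. The crossed homomorphism $a^ib^j\mapsto i$ defines $x\in H^1(P;\Z^-/4)$, with Bockstein $\beta x\in H^2(P;\Z^-)$. The product $\gamma:=x\cup\beta x\in H^3(P;\Z/4)$ restricts to a generator of $H^3(\langle a\rangle;\Z/4)$, and this generator is fixed by both automorphisms of $\langle a\rangle$. Let $\xi_2\in H^4(\pi;\Z/4)$ be the pullback of $y\cup\gamma$.

Complex conjugation on $S^3\subseteq\mathbb C^2$ induces an orientation preserving diffeomorphism of the lens space $L=L_{4,1}$ that inverts $\pi_1(L)=\langle a\rangle$. Its mapping torus has fundamental group $\langle a\rangle\rtimes\Z$, which maps onto $P\leq\pi$. Let $\alpha_2\in H_4(\pi;\Z)$ be the resulting class. On the mapping torus, $y$ is Poincar\'e dual to the fibre $L$.

An automorphism $\theta$ of $\pi$ induces an automorphism $\ol\theta$ of $P=\pi/(W\times C_5)$. It preserves $y$, because $y$ is the conjugation action on the characteristic subgroup $C_5$, and $\Aut(C_5)\cong\Z/4$ is abelian. So $\ol\theta$ preserves $\ker y=\langle a\rangle$. With suitable orientations,
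\[
\langle\xi_2,\theta_*\alpha_2\rangle=\langle\ol\theta{}^*\gamma,[L]\rangle=\langle\gamma,[L]\rangle.
\]
This is a unit in $\Z/4$ and is independent of $\theta$.

Now put $\alpha:=\alpha_2+\alpha_3$, and suppose that $\theta_*\alpha=sr\alpha$ with $s=\pm1$. Note that $\xi_2$ vanishes on $3$-torsion and $\xi_3$ vanishes on $2$-torsion. Evaluating $\xi_2$ gives $sr\equiv1\bmod4$, so $s=1$. Evaluating $\xi_3$ gives $sr\equiv1\bmod3$, so $s=-1$. This is a contradiction.
\end{proof}

To show that $r\in U(\pi)$ we need one computation of a Swan module. Let $D=\langle t,s\mid t^5=s^2=1,\ sts=t^{-1}\rangle$ be the dihedral group of order $10$, and write the symmetric group on three letters as $\Sigma_3=\langle\omega,\tau\mid\omega^3=\tau^2=1,\ \tau\omega\tau=\omega^{-1}\rangle$.

\begin{lemma}\label{lem:41}
For $H=\Sigma_3\times D$ we have $S_H(41)=0$.
\end{lemma}

\begin{proof}
Put $G:=H/\langle\omega\rangle=\langle\tau\rangle\times D$ and $A:=\Z H/(1+\omega+\omega^2)$. Then $\Z H$ is the pullback of the surjections $\Z G\to\F_3G\leftarrow A$. We denote images in $\F_3G$ by a bar.

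The central element $x:=1+2N_G\in\Z G$ has augmentation $41$ and satisfies $(g-1)x=g-1$ for all $g\in G$. So it generates the ideal $(41,I_G)$. It is not a zero divisor, and $\ol x$ is a unit. The Swan module $(41,I_H)$ is the preimage of $(41,I_G)$ in $\Z H$. Hence $(\lambda,\mu)\mapsto(\lambda x,\mu)$ is an isomorphism
\[
\{(\lambda,\mu)\in\Z G\times A\mid\ol\lambda\,\ol x=\ol\mu\}\ra(41,I_H).
\]
Thus $S_H(41)$ is the image of $[\ol x]$ under the boundary map in Milnor's exact sequence \cite[\S\S2--3]{Milnor}
\[
K_1(\Z G)\oplus K_1(A)\ra K_1(\F_3G)\ra K_0(\Z H).
\]
It suffices to lift $[\ol x]$ to $K_1(A)$.

Setting $\tau=1$ and $\tau=-1$ gives $\F_3G=\F_3D\times\F_3D$. The trivial, sign and two-dimensional representations give $\F_3D=\F_3\times\F_3\times M_2(\F_9)$. So determinants identify $K_1(\F_3D)$ with $\F_3^\times\times\F_3^\times\times\F_9^\times$. The class $[\ol x]$ is $(-1,1,1)$ in the factor $\tau=1$ and is trivial in the other factor.

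The element $v:=t+t^{-1}-1\in\Z D$ is a unit, with inverse $t^2+t^{-2}-1$. It acts as $1$ in both one-dimensional representations. In the two-dimensional representation it acts as a scalar $\zeta-1$, where $\zeta^2+\zeta=1$. Its determinant there is $(\zeta-1)^2=\zeta^2+\zeta+1=-1$, as the characteristic is three. So $v$ has class $(1,1,-1)$. The unit $-s$ has class $(-1,1,-1)$. Hence $u:=-sv\in(\Z D)^\times$ has class $(-1,1,1)$.

Finally let $e:=-\omega(1+\tau)\in A$. It is idempotent, since
\[
(1+\tau)\omega(1+\tau)=(\omega+\omega^2)(1+\tau)=-(1+\tau)
\]
in $A$. It commutes with $\Z D$, and $\ol e=(1,0)\in\F_3D\times\F_3D$. Therefore $eu+(1-e)$ is a unit of $A$ whose image in $K_1(\F_3G)$ is $[\ol x]$.
\end{proof}

\begin{lemma}\label{lem:161}
We have $S_\pi(r)=0$.
\end{lemma}

\begin{proof}
Since $r^2\equiv1\bmod|\pi|$, we have $2S_\pi(r)=0$. By Swan's induction theorem \cite{SwanInd}, \cite[\S49]{CR}, an element of $\wt K_0(\Z\pi)$ has odd order if it restricts to zero on every $2$-hyperelementary subgroup. So it suffices to show that $S_{H'}(r)=0$ for each subgroup $H'=C\rtimes P'$ with $C$ cyclic of odd order and $P'$ a $2$-group. We have $C\leq W\times C_5$, and after conjugating we may assume that $P'\leq P$.

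If $3$ does not divide $|C|$, then $r\equiv1\bmod|H'|$ and we are done. Otherwise $P'$ preserves the line $\langle\omega\rangle:=C\cap W$. A non-central element of $P$ has square $-1$ on $W$, so it has no eigenvector over $\F_3$. Thus $P'$ is central in $P$, and
\[
H'\leq\langle\omega,a^2\rangle\times\langle t,a^2b^2\rangle\cong\Sigma_3\times D.
\]
Here we use that $a^2$ inverts $\omega$ and fixes $t$, while $a^2b^2$ fixes $\omega$ and inverts $t$. As $r\equiv41\bmod60$, Lemma~\ref{lem:41} and restriction give $S_{H'}(r)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}~\eqref{B:optimal}]
If $n$ is divisible neither by $12$ nor by a prime $p\geq5$, then $n_0\in\{1,2,3,4,6\}$. The bound in Theorem~\ref{thm:B}~\eqref{B:bound} is then one, so the $2$-type suffices.

If a prime $p\geq5$ divides $n$, then $n$ annihilates $H_4((\Z/p)^4;\Z)$, and the $2$-type does not suffice for this group by Theorem~\ref{thm:B}~\eqref{B:p}.

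If $12$ divides $n$, take the group $\pi$ of order $6480$ and the class $\alpha$ of Lemma~\ref{lem:class12}. Realise $\alpha$ and $r\alpha$ by $4$-manifolds. These have stably isomorphic $2$-types by Lemma~\ref{lem:161} and Theorem~\ref{thm:A}. By Lemma~\ref{lem:class12} and Theorem~\ref{thm:Kreck} they are not $\CP$-stably diffeomorphic.
\end{proof}

\end{document}
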